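\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\tep}{\tilde\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\sv}{\mathsf v}
\newcommand{\se}{\mathsf e}

\begin{document}

\title[Solid partitions and uniqueness of signs]
{Positive weights of solid partitions and uniqueness of signs in the Magnificent Four formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weights of solid partitions which appear in the Donaldson--Thomas theory of $\C^4$. Each weight is a square root and involves a sign. We prove the conjectures of Cao--Kool and Cao--Kool--Monavari that Nekrasov's formula for the sum of the weights determines all these signs. The result holds in cohomology and in $K$-theory, in every rank.

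The proof rests on positivity. We compute the Calabi--Yau threefold limit of every weight. It is an explicit positive rational number times the dimension of an irreducible $GL_d$-module.

We show that these rational numbers are the coefficients in a Cauchy type identity, which expands a product of $d$ generating functions of plane partitions in Schur polynomials.
\end{abstract}

\maketitle

\section{Introduction}
Solid partitions, the four-dimensional analogs of Young diagrams, have resisted enumeration since the time of MacMahon. Nevertheless, they can be summed in closed form with the weights suggested by gauge theory on $\C^4$. The formula, known as the Magnificent Four, was found by Nekrasov, \cite{N}, and extended to $r$-tuples of solid partitions by Nekrasov and Piazzalunga, \cite{NP}. A cohomological form was proposed by Cao and Kool, \cite{CK}. The formula is now a theorem of Kool and Rennemo, \cite{KR}. For other approaches see \cite{CZZ}, \cite{H}.

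The weight of a solid partition is a square root of an equivariant Euler class, so a priori it is given only up to a sign. An explicit rule for the signs was proposed in \cite{NP}, studied in \cite{Mo}, and derived from an orientation of the moduli space in \cite{KR}. Cao and Kool conjectured that exactly one choice of signs makes the cohomological formula true, and checked this by computer for partitions with at most six boxes, see \cite{CK}, Conjecture 1.8. Cao, Kool and Monavari made the same conjecture in $K$-theory, see \cite{CKM}, Conjecture 1.5. The existence is provided by \cite{KR}. As far as we know, the uniqueness has remained open. One has to exclude that some of the weights, which are rational functions of several variables, add up to zero.

Cao and Kool also considered a limit in which the equivariant parameter of the fourth axis goes to zero and the mass is $d$ times this parameter. They conjectured that the limit of each weight exists, that it does not depend on the other equivariant parameters, and that, up to the parity of the number of boxes, it is a positive multiple of a falling factorial of $d$, see \cite{CK}, Conjecture 1.10. It is noted in the introduction of \cite{KR} that the last assertion fails for partitions with eight boxes.

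\medskip

We compute this limit for all solid partitions, see Theorem \ref{limit thm}. The boxes of the form $(i,i,i,l)$ in a solid partition $\pi$ make up a Young diagram $\mu$. With the sign of \cite{NP}, the limit is $c_\pi s_\mu(1^d)$, where $s_\mu$ is the Schur polynomial and $c_\pi$ is a positive rational number given by a product formula.

The main result, Theorem \ref{unique thm}, says that the signs of \cite{NP} are the only ones for which the Magnificent Four formula can hold. This is true in every rank, in cohomology and in $K$-theory, and separately for each number of boxes. The proof is elementary and does not use \cite{KR}. We also determine which parts of the conjectures of \cite{CK} on the limit are correct, see Corollary \ref{CK cor}.

\medskip

The sum of the limits is evaluated by a Cauchy type identity, see Theorem \ref{Cauchy thm}. To prove it we regard a solid partition as a nested sequence of plane partitions. We drop the nesting, give each plane partition a continuous parameter, and show that the poles in these parameters cancel in pairs. The cancellation exchanges two plane partitions inside a region. It is an adaptation of the argument with Kempe moves used by Robert and Wagner for foams, \cite{RW}. The resulting weights resemble the shadow state sums of Kirillov and Reshetikhin, \cite{KiR}. The independence of the parameters is parallel to the independence of framing in the higher rank Donaldson--Thomas theory of $\C^3$, \cite{FMR}.

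\medskip

We treat only finite solid partitions, and the mass parameter is essential for us. We do not settle the uniqueness of signs in the limit of infinite mass, or in the DT/PT correspondence of \cite{CKM} for partitions with infinite legs.

\medskip

The text is arranged in the following way. Section \ref{sec heights} contains the planar combinatorics. In Section \ref{sec weights} we define the numbers $c_\pi$ and prove the Cauchy identity. Section \ref{sec examples} gives examples. In Section \ref{sec M4} we turn to the equivariant weights, compute their limits, and prove the uniqueness of signs.

\section{The heights of plane partitions}\label{sec heights}
In this section we encode plane partitions by functions on the triangular lattice. The first two lemmas are forms of well-known facts, cf. \cite{T}, \cite{FJMM}.

\subsection{The terminology}
A plane partition is a finite set $\xi\subset\Z_{\geq0}^3$ such that the complement $N_\xi=\Z^3_{\geq0}\setminus\xi$ is stable under addition of the basis vectors $e_1,e_2,e_3$. Solid partitions $\pi\subset\Z_{\geq 0}^4$ are defined in the same way. We call the elements boxes.

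Let $\one=(1,1,1)$ and $\Lambda=\Z^3/\Z\one$. We keep the notation $e_i$ for the images in $\Lambda$, and draw an edge $v\to v+e_i$ for each $v\in\Lambda$ and each $i$. The edges cut the plane $\Lambda\otimes\R$ into triangles. Every vertex lies on six edges, and the boundary of every triangle is an oriented cycle with one edge of each direction. Connected components of subsets of $\Lambda$ are taken in this graph, with orientation ignored.

For $v\in\Lambda$, let $h_\xi(v)$ be the number of boxes of $\xi$ in the class $v$. We call $h_\xi$ the height of $\xi$. Let $v^0\in\Z^3$ be the representative of $v$ whose smallest coordinate is zero, and set
$$
p_\xi(v)=v^0+h_\xi(v)\one .
$$
The points of $N_\xi$ in the class $v$ are $p_\xi(v)+k\one$, $k\geq0$. In particular, $\xi\supset\eta$ if and only if $h_\xi\geq h_\eta$.

For an edge $v\to v'=v+e_i$, define an integer $\sigma_\xi(v,v')$ by
$$
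p_\xi(v)+e_i=p_\xi(v')+\sigma_\xi(v,v')\one .
$$
Then
\begin{equation}\label{sigma}
\sigma_\xi(v,v')=\sigma_\emptyset(v,v')+h_\xi(v)-h_\xi(v').
\end{equation}

\begin{lem}\label{height lem}
The function $\sigma_\xi$ equals $1$ on one edge of each triangle and $0$ on the other two. Conversely, let $h:\Lambda\to\Z$ have finite support, and let $\sigma_\emptyset(v,v')+h(v)-h(v')\geq0$ for all edges $v\to v'$. Then $h$ is the height of a plane partition.
\end{lem}
\begin{proof}
We have $\sigma_\xi\geq0$, since $p_\xi(v)+e_i\in N_\xi$. The sum of $\sigma_\xi$ around a triangle is $1$, since $e_1+e_2+e_3=\one$ in $\Z^3$.

For the converse, consider the set of points $v^0+k\one$ with $v\in\Lambda$, $k\geq h(v)$. It is stable under addition of $e_1,e_2,e_3$, and it differs from $\Z_{\geq0}^3$ in finitely many points. If it contained one point with a negative coordinate, it would contain infinitely many. Therefore it has the form $N_\xi$.
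\end{proof}

We call an edge $\xi$-marked if $\sigma_\xi=1$ on it.

\subsection{The curvature}
Let $\ep_\xi(v)$ be the number of $\xi$-marked edges at $v$, minus $2$. We call $\ep_\xi$ the curvature of $\xi$. For $A\subset\Lambda$ we write $\ep_\xi(A)=\sum_{v\in A}\ep_\xi(v)$. Set
$$
Z_\xi=\sum_{p\in\xi}t^p,\qquad P=(1-t_1)(1-t_2)(1-t_3),
$$
where $t^p=t_1^{p_1}t_2^{p_2}t_3^{p_3}$.

\begin{lem}\label{curv lem}
We have $1-PZ_\xi=\sum_{v\in\Lambda}\ep_\xi(v)\,t^{p_\xi(v)}$. In particular, $\ep_\xi$ has finite support, $\ep_\xi(\Lambda)=1$, and $\ep_\emptyset(v)=\delta_{v,0}$.
\end{lem}
\begin{proof}
We have $1-PZ_\xi=P\sum_{p\in N_\xi}t^p$. The coefficient of $t^p$ is the sum of $(-1)^{|J|}$ over the sets $J\subset\{1,2,3\}$ such that $p-\sum_{i\in J}e_i\in N_\xi$. Write $p=p_\xi(v)+k\one$. For $k>0$ all $J$ occur, and for $k<0$ none does. In both cases the coefficient is zero.

Let $k=0$. Then the empty set occurs and the full set does not. The set $\{i\}$ occurs exactly when the edge $v-e_i\to v$ is not marked. The complement of $\{i\}$ occurs exactly when the edge $v\to v+e_i$ is marked. Thus the coefficient is $\ep_\xi(v)$. To obtain $\ep_\xi(\Lambda)=1$, set $t_1=t_2=t_3=1$.
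\end{proof}

Now fix two plane partitions $\xi,\eta$ and set $f=h_\xi-h_\eta$. By \eqref{sigma}, the function $f$ changes by at most one along an edge. It does change if and only if the edge is marked by exactly one of $\xi,\eta$.

For a finite set $A\subset\Lambda$, let $\chi(A)$ be the Euler characteristic of the complex formed by the vertices, edges and triangles all of whose vertices are in $A$. The complement of this complex in the plane deformation retracts to the similar complex for $\Lambda\setminus A$. Hence
\begin{equation}\label{Euler}
\chi(A)=\#\{\text{components of }A\}-\#\{\text{finite components of }\Lambda\setminus A\}.
\end{equation}

\begin{lem}\label{Euler lem}
Let $A\subset\Lambda$ be finite. Assume that $f$ changes along every edge joining $A$ with $\Lambda\setminus A$. Then $\ep_\xi(A)=\ep_\eta(A)=\chi(A)$.
\end{lem}
\begin{proof}
Let $n_0,n_1,n_2$ be the numbers of vertices, edges and triangles in the complex of $A$. Let $b$ be the number of boundary edges, that is, edges with exactly one end in $A$. Then $6n_0=2n_1+b$.

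A triangle with vertices both in $A$ and outside of $A$ has two boundary edges. By the assumption and Lemma \ref{height lem}, one of them is $\xi$-marked, the other is $\eta$-marked, and the third edge is not marked. Every boundary edge lies in two such triangles, so $b/2$ boundary edges are $\xi$-marked. It also follows that a $\xi$-marked edge with both ends in $A$ lies in two triangles of the complex. So there are $n_2/2$ such edges. We obtain
$$
\ep_\xi(A)=n_2+b/2-2n_0=n_0-n_1+n_2 .
$$
The same argument applies to $\eta$.
\end{proof}

The lemma applies to $f^{-1}(j)$, $j\neq0$. Since both curvatures have sum $1$, we get
\begin{equation}\label{exchange}
\ep_\xi(f^{-1}(j))=\ep_\eta(f^{-1}(j))\qquad(j\in\Z).
\end{equation}

\subsection{The swaps}
We keep $\xi,\eta$ and $f$. Fix $j\in\Z$. We call the connected components of the set $\{v\mid f(v)\neq j\}$ regions. If $j=0$, all regions are finite. If $j\neq0$, exactly one region is infinite, and its complement is finite.

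\begin{lem}\label{swap lem}
Let $C$ be a region.
\begin{enumerate}
\item If $C$ is infinite and $C\neq\Lambda$, then $\ep_\xi(C)\leq0$.
\item If $C$ is finite, then $\ep_\xi(C)\leq1$, and $\ep_\xi(C\cap f^{-1}(i))=\ep_\eta(C\cap f^{-1}(i))$ for all $i\in\Z$.
\item If $C$ is finite, then there are plane partitions $\xi',\eta'$ whose heights equal $h_\eta+j$, $h_\xi-j$ on $C$, and $h_\xi$, $h_\eta$ outside of $C$. We have $\ep_{\xi'}=\ep_\eta$ on $C$, and $\ep_{\xi'}=\ep_\xi$ on all other regions.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply Lemma \ref{Euler lem} to $A=\Lambda\setminus C$. By \eqref{Euler} we have $\chi(A)\geq1$, so $\ep_\xi(C)=1-\chi(A)\leq0$. For (2), apply it to $C$ and to $C\cap f^{-1}(i)$, and use \eqref{Euler} again.

Consider the two functions in (3). A neighbor of $C$ which is not in $C$ satisfies $h_\xi=h_\eta+j$. Thus, if an edge has an end in $C$, the two functions equal $h_\eta+j$ and $h_\xi-j$ at both of its ends. So the two expressions \eqref{sigma} are interchanged on such edges, and they are unchanged on all other edges. Now Lemma \ref{height lem} gives $\xi',\eta'$. The statement about curvatures follows, because no edge joins two different regions.
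\end{proof}

We call the passage from $(\xi,\eta)$ to $(\xi',\eta')$ the swap in $C$. It preserves $h_\xi+h_\eta$ and changes the sign of $f-j$ on $C$. In particular, it preserves the set of regions. The swaps in different regions are commuting involutions, and different sets of swaps produce different pairs.

\section{The weights of solid partitions}\label{sec weights}

\subsection{Cancellation of poles}
Set $\tep_\xi(v)=\ep_\xi(v)-\delta_{v,0}$, so that $\tep_\xi(\Lambda)=0$. For plane partitions $\xi,\eta$, define a rational function of $u$ by
\begin{equation}\label{phi}
\varphi(\xi,\eta;u)=\prod_{v\in\Lambda}\bigl(u+h_\xi(v)-h_\eta(v)\bigr)^{\tep_\eta(v)}.
\end{equation}
By \eqref{exchange}, one can replace $\tep_\eta$ by $\tep_\xi$ in this formula. We have
$$
\varphi(\xi,\eta;u)=\varphi(\eta,\xi;-u),\qquad \varphi(\xi,\emptyset;u)=1,\qquad \varphi(\xi,\eta;\infty)=1.
$$

\noindent{\it Example.}\quad
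Let $\xi$ be the $3\times2\times2$ brick and let $\eta$ be the single box. For $j=1$, the set $\{e_1\}$ is a region. The swap in it removes the box $(2,1,1)$ from $\xi$ and adds the box $(1,0,0)$ to $\eta$. We find
$$
\varphi(\xi,\eta;u)=\frac{u+2}{u+1},\qquad \varphi(\xi',\eta';u)=\frac{u}{u+1}.
$$
The poles cancel, and the sum is $2$, the number of terms. \qed

\medskip

Fix $d\geq1$. For a $d$-tuple $\bs\xi=(\xi_1,\dots,\xi_d)$ of plane partitions, write $h_a,\ep_a,\tep_a$ for the functions attached to $\xi_a$. We set
$$
\Phi(\bs\xi;u)=\prod_{1\leq a<b\leq d}\varphi(\xi_a,\xi_b;u_a-u_b),\qquad
D(\bs\xi)=\det\bigl(z_b^{\,h_a(0)+d-a}\bigr)_{a,b=1}^d ,
$$
where $u=(u_1,\dots,u_d)$ and $z_1,\dots,z_d$ are variables. All poles of $\Phi$ are on the hyperplanes $u_a-u_b+j=0$, where $a<b$ and $j\in\Z$.

Fix such $a,b,j$, and set $x=u_a-u_b+j$ and $f=h_a-h_b$. In the next lemma, the regions and swaps are those of the pair $(\xi_a,\xi_b)$ and the integer $j$.

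\begin{lem}\label{pole lem}
\begin{enumerate}
\item The sum of $\Phi$ over the tuples obtained from $\bs\xi$ by swaps in finite regions not containing $0$ has no pole along $x=0$.
\item Assume that $j=a-b$ and that $f$ takes the value $j$. Then the sum of $\Phi D$ over the tuples obtained from $\bs\xi$ by swaps in arbitrary finite regions vanishes along $x=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\tep_a(\Lambda)=0$, we can write
$$
\Phi(\bs\xi;u)=R\prod_C\varphi_C(x),\qquad
\varphi_C(x)=\prod_{v\in C}\Bigl(1+\frac{f(v)-j}{x}\Bigr)^{\tep_a(v)}.
$$
Here $C$ runs over all regions, and $R$ is the product of the factors for the pairs other than $\{a,b\}$. The function $R$ has no pole along $x=0$. The order of the pole of $\varphi_C$ at $x=0$ is $\tep_a(C)$. By Lemma \ref{swap lem}, this order is at most $1$, and it is at most $0$ if $C$ is infinite or contains $0$.

Let $C$ be finite. By parts (2) and (3) of Lemma \ref{swap lem}, the swap in $C$ replaces $\varphi_C(x)$ by $\varphi_C(-x)$ and does not change the other $\varphi_{C'}$. To see its effect on $R$, set $\ell_c(v)=u_c+h_c(v)$, and write the factors for the pairs $\{a,c\}$ and $\{b,c\}$ with the exponents $\tep_c$. On $C$, the swap replaces $\ell_a,\ell_b$ by $\ell_b+x,\ell_a-x$. Therefore it multiplies $R$ by
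$$
\Psi_C=\prod_{c\neq a,b}\ \prod_{v\in C}
\left(\frac{(\ell_b(v)+x-\ell_c(v))(\ell_a(v)-x-\ell_c(v))}{(\ell_a(v)-\ell_c(v))(\ell_b(v)-\ell_c(v))}\right)^{\tep_c(v)}.
$$
This factor equals $1$ along $x=0$, and it is not affected by swaps in other regions.

Hence the sum in (1) is obtained from $R\prod_C\varphi_C(x)$ by replacing $\varphi_C(x)$ with
\begin{equation}\label{pair}
\varphi_C(x)+\varphi_C(-x)\Psi_C
\end{equation}
for each finite $C$ not containing $0$. The two terms in \eqref{pair} have at most simple poles, with opposite residues. This proves (1).

The swaps used in (1) do not change $D$. Under the assumptions of (2) we have $j\neq 0$, and there are three cases.

If $f(0)=j$, then two rows of the determinant coincide, so $D=0$ for all terms.

If $0$ is in the infinite region $C$, then $\tep_a(C)\leq-1$, since $C\neq\Lambda$. So the sum in (1) contains a factor $\varphi_C$ which vanishes at $x=0$.

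If $0$ is in a finite region $C$, then the swap in $C$ interchanges two rows of the determinant. So the sum in (2) is $D(\bs\xi)$ times the sum in (1), with the factor $\varphi_C(x)$ replaced by $\varphi_C(x)-\varphi_C(-x)\Psi_C$. This difference vanishes along $x=0$, since $\varphi_C$ has no pole there.
\end{proof}

Let $n:\Lambda\to\Z_{\geq0}$ have finite support. Denote by $\mc F(n)$ the finite set of $d$-tuples $\bs\xi$ with $h_1+\dots+h_d=n$. For $k\in\Z_{\geq 0}^d$, let $\mc F(n,k)\subset\mc F(n)$ be given by the conditions $h_a(0)=k_a$, $a=1,\dots,d$.

\begin{prop}\label{const prop}
We have $\sum_{\bs\xi\in\mc F(n,k)}\Phi(\bs\xi;u)=|\mc F(n,k)|$.
\end{prop}
\begin{proof}
The set $\mc F(n,k)$ is stable under swaps in finite regions not containing $0$. By Lemma \ref{pole lem}(1), the sum is a polynomial in $u$. Each term tends to $1$ when $u$ goes to infinity in a direction with distinct coordinates. Therefore the polynomial is the constant $|\mc F(n,k)|$.
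\end{proof}

\subsection{The Cauchy identity}
Let $\pi$ be a solid partition. Its layers are the plane partitions
$$
\xi_a=\{p\in\Z^3\mid (p,a-1)\in\pi\},\qquad \xi_1\supset\xi_2\supset\cdots .
$$
Denote by $H(\pi)$ the number of non-empty layers. We call $n_\pi=\sum_ah_a$ the content of $\pi$, and the partition
$$
\mu(\pi)=(h_1(0),h_2(0),\dots)
$$
the diagonal of $\pi$. It has $H(\pi)$ rows. A box $(i,i,i,l)\in\pi$ corresponds to the cell of $\mu(\pi)$ in row $l+1$ and column $i+1$. Define
\begin{equation}\label{c}
c_\pi=\prod_{1\leq a<b\leq H(\pi)}\ \prod_{v\in\Lambda}\bigl(h_a(v)-h_b(v)+b-a\bigr)^{\tep_b(v)}.
\end{equation}
Since $h_a\geq h_b$ for $a<b$, this is a positive rational number. If $d\geq H(\pi)$, then $c_\pi=\Phi(\xi_1,\dots,\xi_d;\rho)$, where $\rho=(d-1,\dots,1,0)$.

Take variables $q_v$, $v\in\Lambda$, and write $\bs q^n=\prod_vq_v^{n(v)}$. Consider the generating function of plane partitions
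$$
\mc M(z)=\sum_\xi z^{h_\xi(0)}\bs q^{h_\xi}=\sum_{k\geq0}\mc M_kz^k .
$$
For the standard facts about Schur polynomials $s_\mu$ we refer to \cite{Ma}, Chapter I.

\begin{thm}\label{Cauchy thm}
For every $d\geq1$,
$$
\sum_\pi c_\pi\,s_{\mu(\pi)}(z_1,\dots,z_d)\,\bs q^{n_\pi}=\mc M(z_1)\cdots\mc M(z_d),
$$
where the sum is over all solid partitions.
\end{thm}
\begin{proof}
The terms with $H(\pi)>d$ are zero. We compare the coefficients of $\bs q^n$. Let $\Delta=\det(z_b^{d-a})$. The number $|\mc F(n,k)|$ is symmetric in $k$, so Proposition \ref{const prop} gives
\begin{equation}\label{alt}
\sum_{\bs\xi\in\mc F(n)}\Phi(\bs\xi;u)D(\bs\xi)=\sum_{\bs\xi\in\mc F(n)}D(\bs\xi)=\Delta\sum_k|\mc F(n,k)|\,z_1^{k_1}\cdots z_d^{k_d}.
\end{equation}
We would like to set $u=\rho$. Individual terms may have poles there, so we first group them.

Set $L_a(v)=h_a(v)+d-a$. Put two tuples of $\mc F(n)$ in the same class if they have the same multiset $\{L_1(v),\dots,L_d(v)\}$ at every $v$. The hyperplane $u_a-u_b+j=0$ contains $\rho$ only for $j=a-b$. For this $j$, a swap interchanges $L_a$ and $L_b$ on a region, and so it preserves the class. By Lemma \ref{pole lem}(1), the sum of $\Phi D$ over a class has no pole along any hyperplane through $\rho$. Thus it is regular at $\rho$.

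Fix a class. Let $\Omega$ be the infinite component of the set of vertices at which the multiset has no repetitions. For $a<b$, the difference $L_a-L_b$ changes by at most one along an edge and equals $b-a$ far from the origin. Hence every tuple in the class satisfies $L_1>\dots>L_d$ on $\Omega$.

Suppose $\Omega\neq\Lambda$. Choose a neighbor $v$ of $\Omega$ which is not in $\Omega$. Every tuple in the class satisfies $L_1(v)\geq\dots\geq L_d(v)$, so these numbers are determined by the class. They have a repetition. Thus there is an index $a$ such that $L_a(v)=L_{a+1}(v)$ for all tuples in the class. By Lemma \ref{pole lem}(2), the sum over the class vanishes along the hyperplane $u_a-u_{a+1}=1$. Therefore it vanishes at $\rho$.

Suppose $\Omega=\Lambda$. Then the class consists of one tuple, and $h_1\geq\dots\geq h_d$. This tuple is the sequence of layers of a solid partition $\pi$ with $n_\pi=n$ and $H(\pi)\leq d$, and each such $\pi$ occurs once. The value of its term at $\rho$ is $c_\pi\Delta\, s_{\mu(\pi)}(z_1,\dots,z_d)$. It remains to divide \eqref{alt} by $\Delta$.
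\end{proof}

By the usual Cauchy and Jacobi--Trudi formulas, the theorem can be restated as follows. For a partition $\mu$ with $H$ rows,
\begin{equation}\label{det}
\sum_{\pi:\ \mu(\pi)=\mu}c_\pi\,\bs q^{n_\pi}=\det\bigl(\mc M_{\mu_a-a+b}\bigr)_{a,b=1}^H ,
\end{equation}
where $\mc M_k=0$ for $k<0$.

Let $M(q)=\prod_{k\geq1}(1-q^k)^{-k}$ be MacMahon's generating function of plane partitions. Setting all $z_a=1$ and all $q_v=q$ in the theorem, we obtain
\begin{equation}\label{total}
\sum_\pi c_\pi\,s_{\mu(\pi)}(1^d)\,q^{|\pi|}=M(q)^d .
\end{equation}

\section{Examples of weights}\label{sec examples}

\subsection{The case of one or two layers}\label{sec two}
If $\pi$ has one layer, then $c_\pi=1$. If $\pi$ has two layers and the second one is the single box, then
$$
c_\pi=\prod_{i=1}^3\frac{h_1(e_i)+1}{h_1(-e_i)+1}.
$$
The numbers $c_\pi$ need not be integers. The two pairs in the example of Section \ref{sec weights} are solid partitions with diagonal $(2,1)$, and they give $3/2$ and $1/2$.

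Let $\pi^+$ have one layer, the $2\times2\times2$ cube. Let $\pi^-$ be obtained from $\pi^+$ by replacing the box $(1,1,1,0)$ with $(0,0,0,1)$. These solid partitions have eight boxes and the same content. We have
$$
\mu(\pi^+)=(2),\qquad\mu(\pi^-)=(1,1),\qquad c_{\pi^+}=c_{\pi^-}=1.
$$
Their coefficients in \eqref{total} are $d(d+1)/2$ and $d(d-1)/2$.

\subsection{The case of a one-column diagonal}
The diagonal of $\pi$ is a single column if and only if $(1,1,1,0)\notin\pi$. In this case we can compare $c_\pi$ with the combinatorial weight $\omega^c_\pi$ of \cite{CK}, Definition 4.7. Let $H=H(\pi)$. The number $H!\,\omega_\pi^c$ counts the sequences of $H$ non-empty plane partitions whose indicator functions have the same sum as the indicator functions of the layers of $\pi$.

\begin{prop}\label{column prop}
Let $\pi\neq\emptyset$ and $(1,1,1,0)\notin\pi$. Then $c_\pi=\sum(-1)^{H-k}$, where the sum is over all sequences $(\eta_1,\dots,\eta_k)$ of non-empty plane partitions with $h_{\eta_1}+\dots+h_{\eta_k}=n_\pi$.

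We have $c_\pi\leq H!\,\omega^c_\pi$, with equality if and only if no other solid partition has content $n_\pi$. In particular, equality holds if $\pi$ omits one of the boxes $(1,1,0,0)$, $(1,0,1,0)$, $(0,1,1,0)$.
\end{prop}
\begin{proof}
If $h_\eta(0)\leq1$, then all boxes of $\eta$ have the form $v^0$, and $h_\eta(v)$ is the value of the indicator function of $\eta$ at $v^0$. So $\pi$ is the only solid partition with content $n_\pi$ and a one-column diagonal. The first formula follows by expanding the determinant \eqref{det} for $\mu=(1^H)$.

Now take $d=H$ and the coefficient of $z_1\cdots z_H\,\bs q^{n_\pi}$ in Theorem \ref{Cauchy thm}. On the right we get $H!\,\omega^c_\pi$. On the left, each $\pi'$ with content $n_\pi$ contributes $c_{\pi'}$ times the number of standard tableaux of shape $\mu(\pi')$. This contribution is positive, and for $\pi'=\pi$ it equals $c_\pi$.

Finally, any such $\pi'\neq\pi$ contains $\pi^+$. Then $n_\pi(-e_i)>0$ for all $i$, so $\pi$ contains the three boxes listed.
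\end{proof}

\section{The Magnificent Four}\label{sec M4}
We now show that the summands of \eqref{total} are the limits of the equivariant weights.

\subsection{The equivariant weights}
Fix the rank $r\geq1$. We work with Laurent polynomials with integer coefficients in $t_1,\dots,t_4$ and $w_\alpha,y_\alpha$, $\alpha=1,\dots,r$, subject to $t_1t_2t_3t_4=1$. The bar denotes the inversion of all variables. We call $V$ odd if $\overline V=-V$. Note that
\begin{equation}\label{Pbar}
\overline P=-t_4P .
\end{equation}

Write $\log t_i=\la_i$ and $\log y_\alpha=m_\alpha$, and regard $\log w_\alpha$ as further independent variables. Thus $\la_1+\la_2+\la_3+\la_4=0$, and the logarithm of a monomial is a linear form. If $V=\sum_gn_g\,g$ is a combination of monomials $g\neq1$, we set
$$
[V]=\prod_g\bigl(g^{1/2}-g^{-1/2}\bigr)^{n_g},\qquad \se(V)=\prod_g(\log g)^{n_g}.
$$
Denote by $V(1)$ the sum of the coefficients of $V$. Then
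\begin{equation}\label{odd}
\se(V-\overline V)=(-1)^{V(1)}.
\end{equation}
In particular, $\se$ takes the values $\pm1$ on odd polynomials.

Let $\bs\pi=(\pi_1,\dots,\pi_r)$ be an $r$-tuple of solid partitions with $|\bs\pi|$ boxes in total. Set $Z_\pi=\sum_{p\in\pi}t^p$ and
$$
\sv_{\bs\pi}=\sum_{\alpha,\beta=1}^r\sv_{\alpha\beta},\qquad
\sv_{\alpha\beta}=\frac{w_\beta}{w_\alpha}\Bigl(Z_{\pi_\beta}-y_\beta\overline Z_{\pi_\alpha}-\overline P\,Z_{\pi_\beta}\overline Z_{\pi_\alpha}\Bigr).
$$
It is known that $\sv_{\bs\pi}$ has no constant term, and the proof of Theorem \ref{limit thm} shows this again. Up to a sign, the weight of $\bs\pi$ is $[-\sv_{\bs\pi}]$ in $K$-theory and $\se(-\sv_{\bs\pi})$ in cohomology.

For a choice of signs $\theta(\bs\pi)$, the Magnificent Four formula is the identity
\begin{equation}\label{K}
\sum_{\bs\pi}\theta(\bs\pi)\,[-\sv_{\bs\pi}]\,q^{|\bs\pi|}
=\operatorname{Exp}\left(\frac{[t_1t_2][t_1t_3][t_2t_3]\,[y]}{[t_1][t_2][t_3][t_4]\,[y^{1/2}q][y^{1/2}q^{-1}]}\right).
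\end{equation}
Here $y=y_1\cdots y_r$, the argument is expanded in powers of $q$, and $\operatorname{Exp}F(t,y,q)=\exp\sum_{k\geq1}F(t^k,y^k,q^k)/k$. The cohomological formula is
\begin{equation}\label{coh}
\sum_{\bs\pi}\theta(\bs\pi)\,\se(-\sv_{\bs\pi})\,q^{|\bs\pi|}=M(q)^\kappa,\qquad
\kappa=-\frac{m(\la_1+\la_2)(\la_1+\la_3)(\la_2+\la_3)}{\la_1\la_2\la_3\la_4},
\end{equation}
where $m=m_1+\dots+m_r$.

Formula \eqref{K} implies \eqref{coh}, coefficient by coefficient. Indeed, replace each of the variables $g=t_i,w_\alpha,y_\alpha$ by $\exp(\hbar\log g)$ and let $\hbar\to0$. On the left we use $\sv_{\bs\pi}(1)=0$, and on the right $\log M(q)=\sum_{k\geq 1} q^k/\bigl(k(1-q^k)^2\bigr)$.

Let $\nu(\bs\pi)$ be the total number of boxes $(i,i,i,l)$ with $l>i$ in $\pi_1,\dots,\pi_r$. The signs of Nekrasov and Piazzalunga are
$$
\theta_0(\bs\pi)=(-1)^{r|\bs\pi|+\nu(\bs\pi)}.
$$
By \cite{KR}, Theorem 1.1, formula \eqref{K} holds for $\theta=\theta_0$.

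\subsection{The limit of a weight}
In this subsection $r=1$. We write $\tau=t_4$. For a Laurent polynomial $V$ in $t_1,\dots,t_4$, let $\langle V\rangle$ be the sum of those terms of $V$ which are multiples of powers of $\tau$. For plane partitions $\xi,\eta$, set
$$
E(\xi,\eta)=(1-\tau^{-1})\bigl(-Z_\xi+\tau\overline Z_\eta+\overline P\,Z_\xi\overline Z_\eta\bigr).
$$

\begin{lem}\label{E lem}
We have $\langle E(\xi,\eta)\rangle=\sum_{v}\ep_\eta(v)\,\tau^{h_\eta(v)-h_\xi(v)}-1$.
\end{lem}
\begin{proof}
Since $t_1t_2t_3=\tau^{-1}$, we have $(1-\tau^{-1})Z_\xi=\sum_v(t^{v^0}-t^{p_\xi(v)})$. Therefore
$$
E(\xi,\eta)-E(\eta,\eta)=\bigl(1-\overline P\,\overline Z_\eta\bigr)\sum_v\bigl(t^{p_\xi(v)}-t^{p_\eta(v)}\bigr).
$$
For $p,p'\in\Z^3$, the monomial $t^{p-p'}$ is a power of $\tau$ exactly when $p$ and $p'$ have the same class in $\Lambda$. So Lemma \ref{curv lem} gives
$$
\langle E(\xi,\eta)\rangle-\langle E(\eta,\eta)\rangle=\sum_v\ep_\eta(v)\,\tau^{h_\eta(v)-h_\xi(v)}-1 .
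$$
Take $\xi=\emptyset$. By \eqref{exchange}, the right hand side is then $\tau^{h_\eta(0)}-1$. We also have $\langle E(\emptyset,\eta)\rangle=(\tau-1)\langle\overline Z_\eta\rangle=\tau^{h_\eta(0)}-1$. Hence $\langle E(\eta,\eta)\rangle=0$.
\end{proof}

We regard $s_\mu(1^d)$ as a polynomial in $d$. By the hook-content formula, $s_{\mu(\pi)}(1^d)$ is a positive multiple of
\begin{equation}\label{content}
\prod_{(i,i,i,l)\in\pi}(d+i-l).
\end{equation}

\begin{thm}\label{limit thm}
Let $\pi$ be a solid partition. Set $m=d\la_4$, and regard $\se(-\sv_\pi)$ as a rational function of $\la_1,\la_2,\la_4,d$. Then it has no pole along $\la_4=0$, and
$$
\theta_0(\pi)\,\se(-\sv_\pi)\big|_{\la_4=0}=c_\pi\,s_{\mu(\pi)}(1^d).
$$
\end{thm}
\begin{proof}
First let $d\geq H(\pi)$ be a positive integer. Write $Z=Z_\pi$, and let
$$
V=Z-\tau^d\overline Z-\overline PZ\overline Z
$$
be the value of $\sv_\pi$ at $y=\tau^d$. We have $Z=\sum_{a=1}^d\tau^{a-1}Z_{\xi_a}$. Summing geometric progressions and using \eqref{Pbar}, we get
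$$
\sum_{a,b=1}^d\tau^{a-b}E(\xi_a,\xi_b)=(\tau^{-d}-1)Z+(\tau^d-1)\overline Z+(P+\overline P)Z\overline Z=-V-\overline V .
$$
By Lemma \ref{E lem} and \eqref{exchange},
\begin{equation}\label{U}
-\langle V+\overline V\rangle=U+\overline U,\qquad
U=\sum_{1\leq a<b\leq d}\Bigl(\sum_v\ep_b(v)\,\tau^{h_a(v)-h_b(v)+b-a}-\tau^{b-a}\Bigr).
\end{equation}
Only positive powers of $\tau$ occur in $U$, so $V$ has no constant term. No monomial of $\tau^d\overline Z$ equals $1$, since all factors in \eqref{content} are positive. Hence $\sv_\pi$ has no constant term, and $\se(-\sv_\pi)=\se(-V)$ for $m=d\la_4$.

We compute the limit up to a sign. The monomials of $V-\langle V\rangle$ do not become $1$ at $\tau=1$. By \eqref{Pbar}, the polynomial $V$ becomes odd at $\tau=1$, and then so does its non-constant part $V-\langle V\rangle$. Therefore $\se(\langle V\rangle-V)$ is regular along $\la_4=0$ and equals $\pm1$ there.

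By \eqref{U}, the polynomial $\langle V\rangle+U$ is odd, so $\se(-\langle V\rangle)=\pm\se(U)$. The powers of $\la_4$ in $\se(U)$ cancel, since $\ep_b(\Lambda)=1$. By \eqref{c} and the Weyl dimension formula,
$$
\se(U)=c_\pi\prod_{1\leq a<b\leq d}\frac{h_a(0)-h_b(0)+b-a}{b-a}=c_\pi\,s_{\mu(\pi)}(1^d).
$$
Thus the limit exists and equals $\pm c_\pi s_{\mu(\pi)}(1^d)\neq0$.

Next we find the sign. Choose real $\la_1,\la_2$ linearly independent over $\Q$. Call a monomial negative if its logarithm is negative for all small $\la_4>0$. The sign of the limit is $(-1)^N$, where $N$ is the sum of the coefficients of the negative monomials of $V$. We compute $N$ modulo $2$.

If $g$ is not a power of $\tau$, then exactly one of $g$ and $\tau^dg^{-1}$ is negative. A box $(i,i,i,l)$ gives $g=\tau^{l-i}$. In this case $\tau^dg^{-1}$ is not negative, and $g$ is negative exactly when $l<i$. So $Z-\tau^d\overline Z$ contributes $|\pi|-\nu(\pi)-\nu_0$, where $\nu_0$ is the number of boxes $(i,i,i,i)$ in $\pi$.

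For the remaining part we write
$$
\overline PZ\overline Z=X-\tau\overline X,\qquad X=(1-t_1^{-1}-t_2^{-1}-t_3^{-1})Z\overline Z .
$$
Let $X_0,X_1$ be the coefficients of $1,\tau$ in $X$. Exactly one of $g$ and $\tau g^{-1}$ is negative, except for $g=1,\tau$, when neither is. So this part contributes $X(1)-X_0-X_1$. Here $X(1)=-2|\pi|^2$ is even. Moreover, $X_0-X_1=\nu_0$, because $V$ has no constant term. Altogether $N\equiv|\pi|+\nu(\pi)$, as required.

Finally, let $d$ be a variable. The weight depends on $d$ only through $\se(y\overline Z)$. The boxes $(i,i,i,l)$ contribute a power of $\la_4$ times \eqref{content}. Each of the other boxes contributes a factor whose restriction to $\la_4=0$ is non-zero and independent of $d$. Hence, by the integer case, there is no pole along $\la_4=0$, and the restriction is \eqref{content} times a factor independent of $d$. The integer case also determines this factor.
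\end{proof}

\subsection{Uniqueness of signs}
We return to an arbitrary rank $r$.

\begin{thm}\label{unique thm}
Let $n\geq0$. Let $\theta(\bs\pi)$, $|\bs\pi|=n$, be signs, or more generally complex numbers with $|\theta(\bs\pi)|\leq1$. Assume that the coefficients of $q^n$ on the two sides of \eqref{K}, or on the two sides of \eqref{coh}, are equal. Then $\theta(\bs\pi)=\theta_0(\bs\pi)$ for all $\bs\pi$ with $|\bs\pi|=n$.
\end{thm}
\begin{proof}
It is enough to treat \eqref{coh}. Fix an integer $d>n$, set all $m_\alpha=d\la_4$, and then restrict to $\la_4=0$. The exponent $\kappa$ becomes $rd$.

Let $\alpha<\beta$. All monomials of $\sv_{\alpha\beta}$ contain $w_\beta/w_\alpha$, so their logarithms remain non-zero. At $t_4=y_\alpha=y_\beta=1$ we have $\sv_{\beta\alpha}=-\overline\sv_{\alpha\beta}$. By \eqref{odd}, these two terms contribute the factor $(-1)^{|\pi_\alpha|+|\pi_\beta|}$. The product of such factors over all pairs is $(-1)^{(r-1)|\bs\pi|}$. The terms $\sv_{\alpha\alpha}$ are covered by Theorem \ref{limit thm}. Therefore $\theta_0(\bs\pi)\,\se(-\sv_{\bs\pi})$ becomes
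$$
W(\bs\pi)=\prod_{\alpha=1}^rc_{\pi_\alpha}\,s_{\mu(\pi_\alpha)}(1^d).
$$
For $|\bs\pi|=n$ this number is strictly positive, since $d>n\geq H(\pi_\alpha)$.

By the assumption, $\sum_{|\bs\pi|=n}\theta(\bs\pi)\theta_0(\bs\pi)W(\bs\pi)$ is the coefficient of $q^n$ in $M(q)^{rd}$. By \eqref{total}, so is $\sum_{|\bs\pi|=n}W(\bs\pi)$. Hence
$$
\sum_{|\bs\pi|=n}\bigl(1-\theta(\bs\pi)\theta_0(\bs\pi)\bigr)W(\bs\pi)=0 .
$$
The real part of each summand is non-negative, and it is zero only if $\theta(\bs\pi)=\theta_0(\bs\pi)$.
\end{proof}

Together with the existence theorem of \cite{KR}, the case $r=1$ proves Conjecture 1.8 of \cite{CK} and Conjecture 1.5 of \cite{CKM}.

\medskip

\noindent{\it Remark.}\quad
If one uses \cite{KR}, then the uniqueness needs only the positivity of $W(\bs\pi)$. Identity \eqref{total} makes the argument independent of that theorem. \qed

\subsection{The weights of Cao and Kool}
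In \cite{CK} the rank is one, $m=-\sum_id_i\la_i$, and $q$ is replaced by $-q$. With the unique signs, the expression denoted there by $L_\pi(0,0,0,-d)\,\mathsf w_\pi$ equals $(-1)^{|\pi|}\theta_0(\pi)\,\se(-\sv_\pi)$ at $m=d\la_4$.

Conjecture 1.10 of \cite{CK} states that (a) this expression has no pole along $\la_4=0$, (b) its restriction is independent of $\la_1,\la_2,\la_3$, and (c) the restriction has the form
\begin{equation}\label{CK}
(-1)^{|\pi|}\,\omega_\pi\,d(d-1)\cdots(d-H(\pi)+1),\qquad\omega_\pi\in\Q_{>0}.
\end{equation}
Conjecture 4.13 of \cite{CK} states that $\omega_\pi=\omega^c_\pi$.

\begin{cor}\label{CK cor}
Statements (a) and (b) hold for all solid partitions. For a positive integer $d$, the restriction is zero if $H(\pi)>d$, and otherwise it is non-zero with sign $(-1)^{|\pi|}$.

Formula \eqref{CK} holds if and only if $(1,1,1,0)\notin\pi$. In that case $\omega_\pi=c_\pi/H(\pi)!\leq\omega_\pi^c$, with equality if and only if no other solid partition has the same content as $\pi$.
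\end{cor}
\begin{proof}
The first two sentences follow from Theorem \ref{limit thm}. If $(1,1,1,0)\in\pi$, then \eqref{content} vanishes at $d=-1$, while \eqref{CK} does not. Otherwise $\mu(\pi)$ is a column and $s_{\mu(\pi)}(1^d)=\binom d{H(\pi)}$. The last claim is Proposition \ref{column prop}.
\end{proof}

In particular, \eqref{CK} fails for the partition $\pi^+$ of Section \ref{sec two}, in agreement with the observation in \cite{KR} on partitions with eight boxes. For $\pi^-$ formula \eqref{CK} holds, but $\omega_{\pi^-}=1/2$, whereas $\omega^c_{\pi^-}=1$.

\end{document}
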